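\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nf}{\trianglelefteq_f}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Subgroup isomorphism separability]{Subgroup isomorphism separability\\ for surface groups and special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20E26, 20F65. Secondary 20E05}

\begin{abstract}
We call a group subgroup isomorphism separable (SIS) if any two non-conjugate finitely generated subgroups have non-isomorphic images in some finite quotient. We prove that free groups, closed orientable surface groups, limit groups and the fundamental groups of orientable hyperbolic $3$-manifolds of finite volume are SIS. For free groups and surface groups we prove more: if $K$ is not conjugate into $H$, then in some finite quotient the image of $K$ is not even a subquotient of the image of $H$.
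\end{abstract}

\maketitle

\section{Introduction}

We say that a group $G$ is {\it subgroup isomorphism separable} (SIS) if it has the following property:

\medskip
Whenever $H$ and $K$ are non-conjugate finitely generated subgroups of $G$, there is a homomorphism $\varphi$ from $G$ to a finite group such that $\varphi(H)$ and $\varphi(K)$ are not isomorphic as abstract groups.
\medskip

If one only asks that $\varphi(H)$ and $\varphi(K)$ be non-conjugate in $\varphi(G)$, one obtains {\it subgroup conjugacy separability} (SCS). This weaker property was established by Grunewald and Segal for virtually polycyclic groups~\cite{GS}, by Bogopolski and Grunewald for free groups~\cite{BG}, and by Bogopolski and Bux for closed orientable surface groups~\cite{BB}. Chagas and Zalesskii extended the last result to limit groups~\cite{CZ1} and to hyperbolic $3$-manifold groups~\cite{CZ2}. Quasiconvex subgroups of hyperbolic virtually compact special groups are treated in~\cite{BB2,CZ1}.

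Non-isomorphic images have been produced in two situations. For cyclic subgroups one has to compare orders of elements. This is the subject of a theorem of Klyachko~\cite{Kl} and of Wise's omnipotence~\cite{Wise0,Wil2}. At the other extreme, Karshon, Lubotzky, McReynolds, Reid and Shusterman~\cite{KLMRS} recently proved that non-conjugate subgroups of a finite group $Q$ have non-isomorphic preimages in some finite extension of $Q$. In our problem the extension must be a quotient of a prescribed group, and the subgroups may have infinite index.

There is also a one-sided property. A {\it section} of a group is a group isomorphic to a quotient of one of its subgroups. We say that $G$ is {\it subgroup section separable} (SSS) if the following holds:

\medskip
Whenever $H$ and $K$ are finitely generated subgroups of $G$ and $K$ is not conjugate into $H$, there is a homomorphism $\varphi$ from $G$ to a finite group such that $\varphi(K)$ is not a section of $\varphi(H)$.
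\medskip

This strengthens the property SICS of~\cite{BB}, which asks that $\varphi(K)$ be not conjugate into $\varphi(H)$. Our main results are the following.

\begin{thm}\label{surface}
Let $G$ be a free group, or the fundamental group of a closed surface which is orientable or has negative Euler characteristic. Then $G$ is SSS and SIS.
\end{thm}

\begin{thm}\label{limit}
Let $G$ be a limit group or the fundamental group of an orientable hyperbolic $3$-manifold of finite volume. Then $G$ is SIS, and the condition in the definition of SSS holds whenever $K$ is non-abelian. Both assertions also hold for quasiconvex subgroups $H,K$ of a torsion-free hyperbolic virtually compact special group.
\end{thm}

The passage from isomorphism to conjugacy needs no hypothesis on the subgroups, not even finite generation:

\begin{thm}\label{arbitrary}
Let $G$ be a torsion-free virtually compact special group which is hyperbolic relative to abelian subgroups. Two arbitrary subgroups of $G$ have isomorphic images in every finite quotient of $G$ if and only if they have conjugate images in every finite quotient of $G$.
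\end{thm}

These theorems rest on the following notion. We write $N\nf G$ if $N$ is a normal subgroup of finite index. A subgroup $K\le G$ is called {\it rigid} if for every $N_0\nf G$ there is a homomorphism $\varphi$ from $G$ to a finite group, with $\ker\varphi\le N_0$, such that for all subgroups $H\le G$
$$\varphi(K)\ \text{is a section of}\ \varphi(H)\quad\Longrightarrow\quad K\ \text{is conjugate into}\ HN_0.$$
Suppose that $G$ acts acylindrically on a hyperbolic space. A subgroup is {\it non-elementary} if it contains a loxodromic element and is not virtually cyclic. It is {\it suitable} if, in addition, it normalizes no nontrivial finite subgroup of $G$.

\begin{thm}\label{rigid}
Let $G$ be a virtually compact special group acting acylindrically on a hyperbolic space, or the fundamental group of a closed orientable irreducible non-geometric $3$-manifold acting on its JSJ tree. Then every suitable subgroup of $G$ is rigid.
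\end{thm}

\begin{thm}\label{cyclic}
Every cyclic subgroup of the fundamental group of a closed surface of negative Euler characteristic is rigid.
\end{thm}

Unlike non-conjugacy, non-isomorphism of images may be lost on passing to a larger quotient. So the quotients have to be built with care. For Theorem~\ref{rigid}, we place a copy of each irreducible representation of $G/N_0$ in the center of a central product of groups $\mathrm{SL}_d(\F_\ell)$, where it can be recognized from the abstract group $\varphi(K)$. This is done in Sections~2--4. Abelian subgroups require a different construction, given in Section~5. We deduce Theorems~\ref{surface}--\ref{arbitrary} in Section~6. Section~7 shows that the results are sharp in several respects and states the case of SSS which we leave open. The appendix is needed only for the full generality of Theorem~\ref{rigid}.

\section{Auxiliary statements}

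We write $x^g=g^{-1}xg$. The first lemma follows by counting vectors.

\begin{lem}\label{cover}
A finite vector space over $\F_p$ is not the union of $p$ or fewer proper subspaces.
\end{lem}

In the next two lemmas, $L$ is the free group with basis $a,b$, and $F$ is a normal subgroup of $L$ whose index divides a natural number $n$. Put $u=[a^n,b^n]\in[F,F]$.

\begin{lem}\label{sign}
For every homomorphism $\theta:F\to L$, there is $x_\theta\in[F,F]$ such that $\theta(x_\theta)$ is not conjugate in $L$ to $x_\theta^{-1}$.
\end{lem}

\begin{proof}
Let $\gamma_iL$ be the lower central series of $L$. Put $v=[u,a^n]$ and $w=[u,v]$. Modulo $\gamma_6L$, the element $w$ is the $n^5$-th power of $[[a,b],[[a,b],a]]$, so it has infinite order in $\gamma_5L/\gamma_6L$. Suppose that neither $u$ nor $v$ can serve as $x_\theta$. Then $\theta(u)\equiv u^{-1}$ modulo $\gamma_3L$ and $\theta(v)\equiv v^{-1}$ modulo $\gamma_4L$. Hence $\theta(w)\equiv w\not\equiv w^{-1}$ modulo $\gamma_6L$, and we can take $x_\theta=w$.
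\end{proof}

For $d\ge3$ and a prime $\ell$, we put $E=\mathrm{SL}_d(\F_\ell)$ and $S=\mathrm{PSL}_d(\F_\ell)$. The group $E$ is perfect and its proper normal subgroups are central. Every automorphism of $S$ is conjugation by an element of $\mathrm{GL}_d(\F_\ell)$, possibly composed with the inverse transpose.

\begin{lem}\label{generic}
Let $\Theta$ be a finite set of homomorphisms $F\to L$. There is $d_0\ge3$ such that for all $d\ge d_0$, all $m\ge1$, and all primes $\ell$ that are large enough in terms of these data, there are homomorphisms $\psi_1,\dots,\psi_m:L\to E$ with the following properties.
\begin{enumerate}
\item[{\rm 1)}] For every $i$, we have $\psi_i(F)=E$, and $\psi_i(a^n)$ is not central.
\item[{\rm 2)}] Suppose that $\theta\in\Theta$, and that $\psi_j\theta$ and $\psi_i$ induce epimorphisms $F\to S$ with the same kernel. Then $i=j$, and there is $c\in \mathrm{GL}_d(\F_\ell)$ such that $\psi_j\theta(x)=\psi_i(x)^c$ for all $x\in[F,F]$.
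\end{enumerate}
\end{lem}

\begin{proof}
Free groups are conjugacy separable, and characters separate the conjugacy classes of a finite group. So for each $\theta\in\Theta$ there is a complex representation of $L$ in which $\theta(x_\theta)$ and $x_\theta^{-1}$ have different traces. There is also one in which $u$ and $1$ have different traces. All these elements lie in $[L,L]$. Adding the inverse of the determinant and trivial summands, we obtain such representations in $\mathrm{SL}_d(\mathbb C)$ for every $d\ge d_0$, where $d_0\ge3$ depends only on $\Theta$ and $n$.

Regard $(\psi_1,\dots,\psi_m)$ as a point of the irreducible variety $\mathrm{SL}_d^{2m}$. Consider the finitely many conditions
\begin{enumerate}
\item[(a)] $\psi_i(a^n)$ is not scalar, for all $i$;
\item[(b)] $\tr\psi_j\theta(x_\theta)\ne\tr\psi_i(x_\theta^{-1})$, for all $\theta\in\Theta$ and all $i,j$;
\item[(c)] $\tr\psi_j\theta(u)\ne\tr\psi_i(u)$, for all $\theta\in\Theta$ and all $i\ne j$.
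\end{enumerate}
Each single condition holds at some complex point: in (b) take $\psi_i=\psi_j$, and in (c) take $\psi_j$ trivial. So each fails only on a proper closed subset defined over $\mathbb Q$. By the Lang--Weil estimate, the proportion of $\F_\ell$-points satisfying all of them tends to $1$ as $\ell\to\infty$. By~\cite{KL}, the proportion of generating pairs in $S$, and hence in $E$, also tends to $1$. Thus, for large $\ell$, we can satisfy (a)--(c) with all $\psi_i$ surjective. If $|S|>n$, then the normal subgroup $\psi_i(F)$ is not central, and 1) follows.

In the situation of 2), the two epimorphisms differ by an automorphism of $S$. Hence $\psi_j\theta(x)=\lambda(x)\,\varepsilon(\psi_i(x))^c$ for all $x\in F$, where $c\in\mathrm{GL}_d(\F_\ell)$, the map $\varepsilon$ is the identity or the inverse transpose, and $\lambda:F\to Z(E)$ is a homomorphism. Since $\lambda$ is trivial on $[F,F]$, condition (b) excludes the inverse transpose. Then (c) gives $i=j$.
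\end{proof}

\section{From markers to rigidity}

In this section, $G$ is any finitely generated group and $K$ is any subgroup of $G$.

\begin{defn}
Let $N_0\nf G$. A {\it marker for $K$ in $N_0$} consists of a subgroup $N\nf G$ with $N\le N_0$, a free subgroup $L\le K$ with basis $a,b$, and a homomorphism $\rho:N\to L$, such that
\begin{enumerate}
\item[1)] $\rho$ is the identity on $L\cap N$;
\item[2)] $\rho(x^g)=1$ for all $x\in\langle a\rangle\cap N$ and all $g\in G\setminus N_0$.
\end{enumerate}
A homomorphism $\alpha:K\to G/N_0$ is {\it class preserving} if $\alpha(k)$ is conjugate to $kN_0$ for every $k\in K$.
\end{defn}

\begin{prop}\label{first}
Suppose that $K$ has a marker in $N_0$. Then there is a homomorphism $\varphi$ from $G$ to a finite group, with $\ker\varphi\le N_0$, which has the following property. If $H\le G$ and $\varphi(K)$ is a section of $\varphi(H)$, then there is a class preserving homomorphism $K\to G/N_0$ with image in $HN_0/N_0$.
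\end{prop}

\begin{proof}
Let $(N,L,\rho)$ be the marker. Put $Q_0=G/N_0$, $Q=G/N$, $n=|Q|$ and $F=L\cap N$. Choose representatives $t_q\in G$ of the elements $q\in Q$, with $t_1=1$, and define
$$\theta_q:F\to L,\qquad \theta_q(x)=\rho(t_q^{-1}xt_q).$$
Then $\theta_1$ is the inclusion, and $\theta_q(a^n)=1$ for $q\notin N_0/N$. Let $d_0$ be given by Lemma~\ref{generic} for $\Theta=\{\theta_q\mid q\in Q\}$.

\medskip
{\it Step 1. Construction of $\varphi$.}
Let $\chi_1,\dots,\chi_s$ be the irreducible characters of $Q_0$. By Dirichlet's theorem, there are distinct primes $p_1,\dots,p_s>\max\{n,d_0\}$ congruent to $1$ modulo $|Q_0|$. Let $W_i$ be an $\F_{p_i}Q_0$-module with Brauer character $\chi_i$. Put
$$W=W_1\oplus\dots\oplus W_s,\qquad d=p_1\cdots p_s,$$
and let $w_1,\dots,w_m$ generate $W$ as an abelian group. Choose a large prime $\ell\equiv1\pmod d$, with $|S|>n$, and homomorphisms $\psi_1,\dots,\psi_m$ as in Lemma~\ref{generic}. The center of $E$ is a cyclic group $\langle z\rangle$ of order $d$.

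Let $Q$ act on $\Omega=Q\times\{1,\dots,m\}$ by left multiplication. Inducing the maps $\psi_j\rho$ from $N$ to $G$, we get a homomorphism
$$\Phi:G\to E^{\Omega}\rtimes Q,\qquad
\Phi(g)=\Bigl(\bigl(\psi_j\rho(t_q^{-1}\,g\,t_{g^{-1}q})\bigr)_{(q,j)\in\Omega},\ gN\Bigr).$$
On $F$, its $(q,j)$-coordinate is $\psi_j\theta_q$. Let $\tau:\langle z\rangle^\Omega\to W$ be the homomorphism which sends the copy of $z$ in the coordinate $(q,j)$ to $qw_j$. It is surjective and $Q$-equivariant. Put
$$\Gamma=(E^\Omega/\ker\tau)\rtimes Q,$$
and let $\varphi:G\to\Gamma$ be induced by $\Phi$. Thus $W$ is a normal subgroup of $\Gamma$ with $\Gamma/W=S^\Omega\rtimes Q$. The group $\Gamma$ acts on $W$ through the projection $\pi:\Gamma\to Q_0$, and $\pi\varphi$ is the natural map $G\to Q_0$.

The finite groups which do not have $S$ as a section form a class closed under subgroups, quotients and extensions. For a finite group $A$, let $O(A)$ be the smallest normal subgroup such that $A/O(A)$ is in this class. Then $O(O(A))=O(A)$ and $O(E)=E$. Every homomorphism $A\to A'$ maps $O(A)$ into $O(A')$, and an epimorphism maps it onto $O(A')$.

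\medskip
{\it Step 2. We have $W\le O(\varphi(K))$.}
Fix $i\in\{1,\dots,m\}$. Let $\Omega_i$ be the set of all $(q,j)$ such that $\psi_j\theta_q$ and $\psi_i$ induce epimorphisms $F\to S$ with the same kernel. It contains $(1,i)$. By Lemma~\ref{generic},
$$\Omega_i\subseteq (N_0/N)\times\{i\},$$
and for $\omega\in\Omega_i$ the $\omega$-coordinate of $\Phi$ agrees on $[F,F]$ with $x\mapsto\psi_i(x)^{c_\omega}$ for some $c_\omega\in\mathrm{GL}_d(\F_\ell)$.

For $\omega=(q,j)\notin\Omega_i$, let $R_\omega=\ker(\psi_j\theta_q)\le F$. We claim that $\psi_i(R_\omega)=E$. Otherwise $\psi_i(R_\omega)$ is central, so the epimorphism $F\to S$ induced by $\psi_i$ factors through $Y=\psi_j\theta_q(F)$. Since $S$ has trivial center, it even factors through the image of $Y$ in $S$. Comparing orders, we get $\omega\in\Omega_i$, a contradiction.

Let $R$ be the iterated commutator of $[F,F]$ and all the $R_\omega$ with $\omega\notin\Omega_i$. It is contained in each of these groups, and $\psi_i(R)=E$ because $E$ is perfect. So $\Phi(R)$ is a copy of $E$, consisting of the tuples with entry $e^{c_\omega}$ at each $\omega\in\Omega_i$ and entry $1$ elsewhere, where $e\in E$. It follows that $\varphi(R)\le O(\varphi(K))$. Taking $e=z$, we see that $\varphi(R)$ contains
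$$\sum_{(q,i)\in\Omega_i}qw_i=|\Omega_i|\,w_i.$$
Since $1\le|\Omega_i|\le n$, this coefficient is prime to $d$. Hence $w_i\in O(\varphi(K))$.

\medskip
{\it Step 3. Recognizing $W$.}
Let $A\le\varphi(H)$ and let $\sigma:A\to\varphi(K)$ be an epimorphism. Since $|Q|<|S|$, the group $O(A)$ has trivial image in $Q$. So $O(A)/(O(A)\cap W)$ is a subgroup of $S^\Omega$. Each of its projections $Y\le S$ satisfies $O(Y)=Y$, and is therefore trivial or equal to $S$. A subdirect product of copies of $S$ is a direct power of $S$. Hence $O(A)/(O(A)\cap W)$ is such a power, and so is its quotient
$$O(\varphi(K))\,/\,\sigma(O(A)\cap W).$$
This quotient has no nontrivial abelian normal subgroups. By Step~2, we get $W\le\sigma(O(A)\cap W)$. Comparing orders, we conclude that $W\le A$ and that $\sigma$ restricts to an automorphism of $W$.

This automorphism preserves each Sylow subgroup $W_i$. For every $x\in A$, it conjugates the action of $\pi(x)$ on $W_i$ to the action of $\pi\sigma(x)$. So $\chi_i(\pi(x))=\chi_i(\pi\sigma(x))$ for all $i$, that is, $\pi(x)$ and $\pi\sigma(x)$ are conjugate in $Q_0$. In particular, $\pi$ is trivial on $\ker\sigma$. For $k\in K$, put $\alpha(k)=\pi(x)$, where $x\in A$ is any element with $\sigma(x)=\varphi(k)$. Then $\alpha$ is a well-defined class preserving homomorphism with image in $HN_0/N_0$.
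\end{proof}

The next argument is modeled on one used by Uchida~\cite{Uch} for Galois groups.

\begin{prop}\label{second}
Suppose that $K$ has a marker in $N_0$. Then there is $N_1\nf G$ with $N_1\le N_0$ such that every class preserving homomorphism $K\to G/N_1$ agrees modulo $N_0$ with conjugation by a single element of $G$.
\end{prop}

\begin{proof}
Let $(N,L,\rho)$ be the marker, let $n=|G/N|$, and let $p>n$ be a prime. Put $N_1=[N,N]N^p$, and let $V$ be the image of $K\cap N$ in the vector space $N/N_1$. The exponent sum of $a$ in $\rho(\cdot)$, taken modulo $p$, is a linear form on $N/N_1$. It is nonzero on $a^n$, and zero on $(a^n)^g$ for every $g\notin N_0$. So the centralizer of $V$ in $G/N_1$ lies in $N_0/N_1$.

Let $\alpha:K\to G/N_1$ be class preserving. Its kernel is $K\cap N_1$, so we may regard it as a homomorphism on $KN_1/N_1$. The space $V$ is the union of the $n$ subspaces $\{v\mid\alpha(v)=v^q\}$, where $q\in G/N$. By Lemma~\ref{cover}, one of them equals $V$. After composing with a conjugation, we may assume that $\alpha$ is the identity on $V$. For $k\in KN_1/N_1$ and $v\in V$, we then have $v^{\alpha(k)}=\alpha(v^k)=v^k$. Thus $\alpha(k)k^{-1}$ centralizes $V$, and so lies in $N_0/N_1$.
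\end{proof}

\begin{cor}\label{criterion}
If $K$ has a marker in every $N_0\nf G$, then $K$ is rigid.
\end{cor}

\begin{proof}
Given $N_0$, choose $N_1$ by Proposition~\ref{second}, and apply Proposition~\ref{first} to $N_1$.
\end{proof}

\section{Proof of Theorem~\ref{rigid}: Constructing markers}

\subsection{Known results}
Two elements of infinite order are called {\it commensurable} if they have conjugate nonzero powers. Let $G$ act acylindrically on a hyperbolic space. A loxodromic element $a$ lies in a unique maximal virtually cyclic subgroup $E(a)$, the commensurator of $\langle a\rangle$. We use the following facts; see~\cite[Section~5]{AMS} and~\cite[Section~5]{Hull}.

\begin{thm}\label{elements}
A non-elementary subgroup $K\le G$ contains infinitely many loxodromic elements which are pairwise non-commensurable in $G$. There is a unique maximal finite subgroup of $G$ normalized by $K$. If it is trivial, then $K$ contains a loxodromic element $a$ with $E(a)=\langle a\rangle$.
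\end{thm}

Let $\mathcal S$ be the class of virtually compact special groups which are hyperbolic relative to virtually abelian subgroups. It is closed under passing to finite index subgroups. The action of such a group on its relative Cayley graph is acylindrical~\cite{Os3}; we call it the {\it standard} action. For finitely many pairwise non-commensurable loxodromic elements $a$, the groups $E(a)$ can be added to the peripheral structure~\cite{Os1}.

The next result is Wise's special quotient theorem \cite[Theorem~15.6]{Wise}, see also~\cite{AGM,Ein}, combined with the Dehn filling theorem~\cite{Os2}. Finite groups count as virtually cyclic.

\begin{thm}\label{filling}
Let $\Lambda\in\mathcal S$ have peripheral subgroups $P_1,\dots,P_m$. There are subgroups $\dot P_i\nf P_i$ with the following property. Let $M_i\le\dot P_i$ be normal in $P_i$, with $P_i/M_i$ virtually cyclic. Then the quotient of $\Lambda$ by the normal closure of all the $M_i$ is hyperbolic and virtually compact special. The groups $P_i/M_i$ embed in this quotient, and it is hyperbolic relative to them.
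\end{thm}

\subsection{Construction}

\begin{lem}\label{retraction}
Let $\Lambda\in\mathcal S$, and let $a,b$ be non-commensurable elements which are loxodromic for the standard action. Suppose that none of $a_1,\dots,a_r\in\Lambda$ is commensurable with $a$ or $b$. Then for some $n\ge1$ the group $L=\langle a^n,b^n\rangle$ is free of rank $2$, and there is a retraction $\rho:U\to L$, defined on a finite index subgroup $U\le\Lambda$, which kills every element of $U$ that is conjugate in $\Lambda$ to a power of some $a_i$.
\end{lem}

\begin{proof}
Add to the peripheral structure the groups $E(a)$, $E(b)$, and one group $E(a_i)$ for each commensurability class of loxodromic elements $a_i$. Apply Theorem~\ref{filling} with the trivial subgroup in $E(a)$ and $E(b)$, and with $M_i=\dot P_i$ in all other peripheral subgroups. In the quotient $\overline\Lambda$, every $a_i$ has finite order, while the images of $E(a)$ and $E(b)$ are infinite and have finite intersection.

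So, for some $n$, the images of $a^n$ and $b^n$ freely generate a quasiconvex subgroup $\overline L$ which lies in a compact special subgroup of finite index. By~\cite{HW}, $\overline L$ is a retract of a finite index subgroup of $\overline\Lambda$. Let $U$ be the preimage of this subgroup. Since $L\to\overline L$ is an isomorphism, we obtain a retraction $U\to L$. It kills all elements of $U$ whose images in $\overline\Lambda$ have finite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $K$ be suitable and let $N_0\nf G$. By Corollary~\ref{criterion}, it suffices to find a marker in $N_0$. A marker in a smaller subgroup is also a marker in $N_0$. So if $G$ is virtually compact special, we may assume that $N_0$ is compact special.

The group $K_0=K\cap N_0$ is suitable, since the maximal finite subgroup normalized by $K_0$ is also normalized by $K$. By Theorem~\ref{elements}, there is a loxodromic element $a\in K_0$ with $E(a)=\langle a\rangle\le N_0$. Let $g_1,\dots,g_r$ represent the nontrivial cosets of $N_0$, and put $a_i=a^{g_i}$. No $a_i$ is commensurable with $a$ in $N_0$, because $g_iN_0$ does not meet $E(a)$.

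There is a quotient $\Lambda\in\mathcal S$ of $N_0$ such that, for the standard action of $\Lambda$,
\begin{itemize}
\item the image of $a$ is loxodromic and is not commensurable with the image of any $a_i$;
\item the image of $K_0$ is non-elementary.
\end{itemize}
Indeed, if $G\in\mathcal S$ with its standard action, we take $\Lambda=N_0$. In general, we apply Proposition~\ref{vfree} with any $k\in K_0\setminus E(a)$.

By Theorem~\ref{elements}, there is $b\in K_0$ such that the images of $a,b,a_1,\dots,a_r$ satisfy the hypotheses of Lemma~\ref{retraction}. With $n$ as in that lemma, $L=\langle a^n,b^n\rangle\le K$ maps isomorphically onto its image in $\Lambda$. Pulling back, we get a finite index subgroup $U\le N_0$ and a retraction $\rho:U\to L$ which kills all elements of $U$ that are conjugate in $N_0$ to powers of the $a_i$. For $g\notin N_0$, the element $a^g$ is conjugate in $N_0$ to some $a_i$. Hence the normal core $N$ of $U$ in $G$, the group $L$ with basis $a^n,b^n$, and $\rho|_N$ form a marker.
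\end{proof}

\section{Abelian subgroups}

\subsection{Two abelian subgroups}

\begin{lem}\label{abelian}
Let $G$ be as in Theorem~\ref{arbitrary}, and let $H,K$ be abelian subgroups such that $K$ is not conjugate into $H$. Then, in some finite quotient of $G$, the exponent of the image of $K$ does not divide the exponent of the image of $H$.
\end{lem}

\begin{proof}
Since $G$ is residually finite, we may assume that $H\ne1$. Each of $H,K$ is parabolic or lies in a cyclic group $E(a)$. After enlarging the peripheral structure and conjugating $H$ and $K$, we have $H\le P_1$ and $K\le P_j$ for some $j$. All $P_i$ are free abelian of finite rank, and we write them additively. Choose $m\ge1$ with $mP_i\le\dot P_i$ for all $i$, and choose $k\in K\setminus H$.

There are finite index subgroups $M_i\le mP_i$ with $mH\le M_1$ and $mk\notin M_j$. This is clear if $j\neq1$, and for $j=1$ it follows from $mk\notin mH$. In the quotient given by Theorem~\ref{filling}, the $m$-th powers of all elements of $H$ are trivial, but that of $k$ is not. This quotient is residually finite, and the lemma follows.
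\end{proof}

\subsection{A curve with small stabilizer}
For the rest of this section, $G$ is the fundamental group of a closed surface of negative Euler characteristic.

\begin{lem}\label{curve}
Let $\langle t\rangle$ be a maximal cyclic subgroup of $G$, and let $N_0\nf G$. There is $N\nf G$ with $N\le N_0$ such that the following holds, where $c$ generates $\langle t\rangle\cap N$.
\begin{enumerate}
\item[{\rm 1)}] The cover corresponding to $N$ is orientable, and $c$ is represented in it by a non-separating simple closed curve.
\item[{\rm 2)}] The stabilizer in $G$ of the class $[c]\in H_1(N;\Z)$ is $\langle t\rangle N$.
\end{enumerate}
\end{lem}

\begin{proof}
By Scott's theorem~\cite{Scott}, $t$ lifts to a simple curve in a finite cover, and $\langle t\rangle$ is a retract of a finite index subgroup of $G$. Hence there is $N_1\nf G$, $N_1\le N_0$, such that 1) holds for every $N\nf G$ contained in $N_1$. Let $\Sigma_1$ be the cover corresponding to $N_1$, and let $c_1$ generate $\langle t\rangle\cap N_1$.

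If $g\notin\langle t\rangle N_1$, then $c_1^g$ is not commensurable with $c_1$ in $N_1$. These elements $c_1^g$ lie in finitely many conjugacy classes of $N_1$. Apply Lemma~\ref{retraction} to $\Lambda=N_1$ and $a=c_1$, with representatives of these classes as the $a_i$ and with $b$ given by Theorem~\ref{elements}. Choose $N\nf G$ inside $U\cap[N_1,N_1]N_1^2$. The composition of $\rho$ with the abelianization of $L$ is nonzero on $c$, and zero on $c^g$ for $g\notin\langle t\rangle N_1$. So the stabilizer of $[c]$ lies in $\langle t\rangle N_1$. To prove 2), it remains to show that distinct components of the preimage of the oriented curve $c_1$, in the cover corresponding to $N$, are not homologous.

Let $\Delta$ be the graph dual to this preimage. It is finite and connected. The group $N_1$ acts transitively on its edges and, since $c_1$ is non-separating, on its vertices. The image of $\pi_1(\Sigma_1\setminus c_1)$ in $N_1/N$ is not cyclic, so the vertices have even degree at least $4$. For a set $X$ of vertices, let $\delta(X)$ be the number of edges joining $X$ to its complement. This number is even, and it is positive if $X$ is proper and nonempty.

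Two homologous components would separate the surface, giving a set $X$ with $\delta(X)=2$. We exclude this by a standard argument on transitive graphs. Take such an $X$ of minimal size; it contains at most half of the vertices. If $g\in N_1$ and $gX$ meets $X$, then $X\cup gX$ is proper, and
$$\delta(X\cap gX)\le\delta(X)+\delta(gX)-\delta(X\cup gX)\le2.$$
Hence $gX=X$. So the translates of $X$ partition the vertex set. Some edge joins two different parts, and by transitivity every edge does. Thus $\delta(X)\ge4|X|$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{cyclic}}
The trivial subgroup is rigid. So let $K=\langle k\rangle$, where $k=t^s$, $s\ge1$, and $\langle t\rangle$ is maximal cyclic. Given $N_0$, choose $N$ and $c$ by Lemma~\ref{curve}, and put $Q=G/N$. There is a presentation
$$N=\bigl\langle c,c',x_1,y_1,\dots,x_f,y_f\ \big|\ [c,c']\,[x_1,y_1]\cdots[x_f,y_f]\bigr\rangle,\qquad f\ge1.$$
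Choose a prime $\ell>|Q|+s$ so large that the stabilizer of $[c]$ in $A=H_1(N;\F_\ell)$ is still $\langle t\rangle N$. From now on, brackets denote classes in $A$. Let $C$ be the space of linear forms on $A$ vanishing at $[c]$. Let $C_0$ be the proper subspace of those forms in $C$ which vanish at all $[x_i]$ and $[y_i]$.

Choose distinct primes $r_\chi\equiv1\pmod\ell$, one for each $\chi\in C\setminus C_0$. Let $D_\chi=\F_{r_\chi}\rtimes\Z/\ell$ be the non-abelian group of order $r_\chi\ell$. All its elements outside $\F_{r_\chi}$ have order $\ell$.

We claim that $\chi:N\to\Z/\ell$ lifts to a homomorphism $\eta_\chi:N\to D_\chi$ with $\eta_\chi(c)\ne1$. Send $c$ to a nonzero element of $\F_{r_\chi}$, and lift the values of $\chi$ on the other generators arbitrarily. The relator is then sent into $\F_{r_\chi}$. Suppose, for instance, that $\chi([x_i])\ne0$. Multiplying the image of $y_i$ by $v\in\F_{r_\chi}$ changes the image of the relator by $\kappa v$, for a fixed $\kappa\ne0$. So we can make this image trivial, and the claim follows.

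Let $M$ be the intersection of $[N,N]N^\ell$ with all $G$-conjugates of all the groups $\ker\eta_\chi$. Let $\varphi:G\to G/M$ be the natural map, and put $e=\ell\prod_\chi r_\chi$. The group $N/M$ embeds in a direct product of $A$ and copies of the $D_\chi$. So its exponent divides $e$, which is prime to $s|Q|$. The element $\varphi(c)$ has order $e$. Let $m$ be the order of $k$ in $Q$. Then $k^m=c^{\pm s'}$ for a divisor $s'$ of $s$, so $\varphi(k)$ has order $me$.

Suppose that $\varphi(K)$ is a section of $\varphi(H)$. Then $\varphi(h)$ has order $me$ for some $h\in H$. By coprimality, $h$ has order $m$ in $Q$, and the element $y=h^m\in N$ has order $e$ in $N/M$. Since $\ell$ divides this order, $[y]\ne0$. Since $r_\chi$ divides it, $\eta_\chi$ sends some $G$-conjugate of $y$ into $\F_{r_\chi}$. Thus, for every $\chi\in C\setminus C_0$, there is $q\in Q$ with $\chi(q[y])=0$. In other words,
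$$C=C_0\cup\bigcup_{q\in Q}\{\chi\in C\mid\chi(q[y])=0\}.$$
By Lemma~\ref{cover}, there is a single $q$ such that all forms in $C$ vanish at $q[y]$. So $q[y]$ is a nonzero multiple of $[c]$.

The element $h$ fixes $[y]$. Hence a conjugate of $h$ fixes $[c]$, and therefore lies in $\langle t\rangle N$. The cyclic group $\langle t\rangle N/N$ has only one subgroup of order $m$, namely $KN/N$. So $K$ is conjugate into $\langle h\rangle N\le HN_0$.\qed

\section{Proofs of Theorems~\ref{surface}--\ref{arbitrary}}

Let $G$ be as in Theorem~\ref{arbitrary}. A non-abelian subgroup of $G$ is neither parabolic nor virtually cyclic, so it is suitable for the standard action. By Theorem~\ref{rigid}, it is rigid.

\begin{proof}[Proof of Theorem~\ref{arbitrary}]
Suppose that $H$ and $K$ have isomorphic images in every finite quotient. If both are abelian, then $K$ is conjugate into $H$ by Lemma~\ref{abelian}. Otherwise we may assume that $K$ is non-abelian, and hence rigid. In both cases, the image of $K$ in any finite quotient is conjugate into the image of $H$. These images have the same order, so they are conjugate. The converse is clear.
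\end{proof}

We will use the following observation twice:
\begin{equation}\label{obs}
\parbox{0.8\textwidth}{If $K$ is separable, $K^g\le H$, and the images of $H$ and $K$ have the same order in every finite quotient, then $K^g=H$.}\tag{6.1}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{surface}]
These groups are subgroup separable~\cite{Scott}, so by \eqref{obs} it suffices to prove SSS. Let $H,K$ be finitely generated, with $K$ not conjugate into $H$. If the surface is a sphere or a torus, then some finite quotient kills $H$ but not $K$.

Suppose that the Euler characteristic is negative. Then $G$ is SICS, by \cite[Theorem~1.4]{BB} in the orientable case and by \cite[Corollary~C]{BB2} in general. So there is $N_0\nf G$ such that $K$ is not conjugate into $HN_0$. The group $K$ is non-abelian or cyclic, so it is rigid by Theorem~\ref{rigid} or Theorem~\ref{cyclic}. This gives the required $\varphi$.

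Finally, let $G$ be free. Retracting onto a free factor containing $H$ and $K$, we may assume that $G$ has finite rank. Then $G$ is a retract of a closed orientable surface group $G'$. The retraction shows that $K$ is not conjugate into $H$ in $G'$. We restrict to $G$ the homomorphism found for $G'$.
\end{proof}

The groups in Theorem~\ref{limit} satisfy the hypotheses of Theorem~\ref{arbitrary}; see~\cite{Agol,Dah,Wise}. Their finite index subgroups are conjugacy separable~\cite{CZ0,HWZ,Min}. Moreover, each subgroup $H$ considered in that theorem is separable and satisfies one of the following conditions; see~\cite{Wil1,HW,AFW}.
\begin{enumerate}
\item[(R)] A finite index subgroup of $H$ is a retract of a finite index subgroup of $G$.
\item[(F)] $H$ contains $[N,N]$ for some $N\nf G$.
\end{enumerate}
Condition (F) covers the virtual fiber subgroups of hyperbolic $3$-manifold groups. The next lemma follows the method of~\cite{CZ1,CZ2}; we include a proof for completeness.

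\begin{lem}\label{into}
Let $G,H,K$ be as in Theorem~\ref{limit}, with $K$ non-abelian. If $K$ is conjugate into $HN_0$ for every $N_0\nf G$, then $K$ is conjugate into $H$.
\end{lem}

\begin{proof}
Bars denote closures in the profinite completion $\widehat G$. By compactness, $K^\gamma\le\overline H$ for some $\gamma\in\widehat G$.

Assume (R), with a retraction $r:U\to H_0$. Choose a loxodromic element $k\in K$ and replace it by a power, so that $k^\gamma\in\overline{H_0}$. After conjugating $K$ in $G$, we may assume that $\gamma\in\overline U$, and then $k\in U$. We have $k^\gamma=r(k)^{r(\gamma)}$. Replacing $\gamma$ by $\gamma\, r(\gamma)^{-1}$, we get $k^\gamma=r(k)$. By conjugacy separability, $k^g=r(k)$ for some $g\in G$. By \cite[Proposition~3.2 and Corollary~12.3]{Min}, the centralizer of $k$ in $\widehat G$ is the closure of the cyclic group $C_G(k)$. Hence
$$\gamma\in C_G(k)\,\overline{\langle k\rangle}\,g=C_G(k)\,g\,\overline{\langle r(k)\rangle}\subseteq G\overline H.$$
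So a $G$-conjugate of $K$ lies in $\overline H\cap G=H$.

Assume (F). Passing to $G/[N,N]$, we may assume that $N$ is finitely generated abelian. After conjugating $K$, we have $\gamma\in\overline N$. For each element $k$ of a finite generating set of $K$, choose $h_k\in H\cap kN$. In additive notation on $\overline N$, the condition $k^\gamma\in\overline H$ reads
$$h_k^{-1}k+\gamma-\gamma^k\in\overline{H\cap N}.$$
These conditions form a finite system of linear equations with integer coefficients. It is solvable over $\widehat\Z$, hence over $\Z$. So $\gamma$ can be chosen in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
For non-abelian $K$, the SSS condition follows from Lemma~\ref{into} and the rigidity of $K$. Now let $H$ and $K$ have isomorphic images in all finite quotients. If one of them is non-abelian, then it is conjugate into the other, as we have just shown. If both are abelian, then Lemma~\ref{abelian} gives the same conclusion. By \eqref{obs}, $H$ and $K$ are conjugate.
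\end{proof}

\section{Examples and a problem}

\begin{rmk}
{\it SIS is strictly stronger than SCS.} Let $\phi$ be the golden ratio. Let $G=\Z[\phi]\rtimes\Z$, where the generator acts as multiplication by $\phi^2=\phi+1$. This group is polycyclic, so it is SCS by~\cite{GS}. The subgroups $\Z$ and $\Z\phi$ of $\Z[\phi]$ are not conjugate in $G$. Every normal subgroup of $G$ meets $\Z[\phi]$ in an ideal, and $\phi$ is a unit. So these two cyclic subgroups have isomorphic images in every quotient.
\end{rmk}

In the next two remarks, $C_1$ and $C_2$ are non-conjugate subgroups of order $2$ in the alternating group $A_8$.

\begin{rmk}
{\it Orders do not suffice.} Let $G$ be a closed orientable surface group of genus at least $2$. Let $\pi:G\to A_8$ be an epimorphism, and put $H_i=\pi^{-1}(C_i)$. For $N\nf G$, the group $\pi(N)$ is trivial or equal to $A_8$. In both cases $|G:H_1N|=|G:H_2N|$. So the non-conjugate subgroups $H_1$ and $H_2$ have images of the same order in every finite quotient.
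\end{rmk}

\begin{rmk}
{\it Torsion must be restricted.} Let $G=F\times A_8$, where $F$ is free of rank $2$. Every normal subgroup of $G$ has the form $N\times1$ or $N\times A_8$. So $F\times C_1$ and $F\times C_2$ have isomorphic images in all quotients, although their images in $A_8$ are not conjugate. Thus Theorem~\ref{arbitrary} fails without torsion-freeness, and ``suitable'' cannot be replaced by ``non-elementary'' in Theorem~\ref{rigid}.
\end{rmk}

For the groups of Theorem~\ref{limit}, we have proved the SSS condition when $K$ is non-abelian, and when both $H$ and $K$ are abelian. We have settled the remaining case only for the groups of Theorem~\ref{surface}.

\begin{problem}
Does the SSS condition hold for abelian $K$ and non-abelian $H$ in all limit groups and all hyperbolic $3$-manifold groups?
\end{problem}

\section{Appendix: Constructing virtually free quotients}

Let $G$ be as in Theorem~\ref{rigid}, and let $D\nf G$. In the first case of that theorem, we assume that $D=\pi_1(X)$ for a compact special cube complex $X$. The group $D$ is conjugacy separable, by~\cite{Min} or~\cite{HWZ}. Let $a\in D$ be loxodromic. Bars denote closures in $\widehat D$, and $D_e$ denotes the stabilizer of~$e$.

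\begin{lem}\label{tree}
The group $D$ acts without inversions on a tree $T$, with separable edge stabilizers, so that $a$ is hyperbolic and its axis contains edges $e_1,\dots,e_s$ with $\overline{D_{e_1}}\cap\dots\cap\overline{D_{e_s}}=1$.
\end{lem}

\begin{proof}
For a $3$-manifold we take the JSJ tree. Its edge stabilizers are separable, and the associated profinite tree is $4$-acylindrical; see \cite[Proposition~4.2]{WZ}.

Now let $D=\pi_1(X)$. The element $a$ is Morse~\cite{Sisto}, so its axis in the CAT(0) cube complex $\widetilde X$ is contracting~\cite{CS}. By \cite[Theorem~4.2]{CS}, this axis crosses an infinite sequence of hyperplanes in which any two consecutive terms are disjoint and are both crossed by only finitely many hyperplanes. The sequence is nested, so the same holds for any two of its terms. Choose two terms $e_1,e_2$ in the same $D$-orbit.

Since $X$ is special, the hyperplanes in this orbit are pairwise disjoint and are dual to a tree $T$, on which $D$ acts without inversions. The axis of $a$ crosses each of them at most once. So $a$ is hyperbolic on $T$, and $e_1,e_2$ lie on its axis. The group $D_{e_1}\cap D_{e_2}$ preserves the projection of the carrier of $e_2$ to the carrier of $e_1$, which is a finite complex. Hence this group is finite, and so trivial.

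Convex cocompact subgroups of $D$, and products of two such subgroups, are separable \cite[Theorem~A.1]{Reyes}. This applies to finite index subgroups of hyperplane stabilizers. Let $\gamma\in\overline{D_{e_1}}\cap\overline{D_{e_2}}$, let $M\nf D$, and put $U=D_{e_1}\cap M$. Then $\gamma\in\overline Ug$ for some $g\in D_{e_1}$, and $g\in\overline U\,\overline{D_{e_2}}\cap D=UD_{e_2}$. Since $D_{e_1}\cap D_{e_2}=1$, we get $g\in U$, and so $\gamma\in\overline M$. As $M$ is arbitrary, $\gamma=1$.
\end{proof}

\begin{prop}\label{vfree}
Suppose that none of $a_1,\dots,a_r\in D$ is commensurable with $a$ in $D$, and let $k\in D\setminus E(a)$. Then $D$ has a virtually free quotient in which the image of $a$ has infinite order and is not commensurable with the image of any $a_i$, and the image of $\langle a,k\rangle$ is not virtually cyclic.
\end{prop}

\begin{proof}
Let $T$ be as in Lemma~\ref{tree}, and let $|\cdot|$ denote translation length. Choose $M_0\nf D$ such that, in $D/M_0$, we have $a^k\ne a^{\pm1}$, and $a^{|a_i|}$ is not conjugate to $a_i^{\pm|a|}$ for any hyperbolic $a_i$. By compactness, every sufficiently small $M\nf D$ satisfies
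$$D_{e_1}M\cap\dots\cap D_{e_s}M\le M_0.$$
Since edge stabilizers are separable, we may also require that adjacent edges on the axis of $a$, or of a hyperbolic $a_i$, are never identified by an element of $M$.

Let $R$ be generated by the elliptic elements of $M$. Then $T/R$ is a tree on which $M/R$ acts freely. So $\Lambda=D/R$ is virtually free, and the elliptic $a_i$ have finite order in $\Lambda$. The axes just mentioned embed in $T/R$. Hence the images of $a$ and of the hyperbolic $a_i$ are hyperbolic, with unchanged translation lengths. Let $\mathcal A$ be the axis of $a$ in $T/R$. An element of $D$ which fixes $\mathcal A$ pointwise lies in each $D_{e_j}R$, and hence in $M_0$.

If the images of $a_i$ and $a$ were commensurable, then some conjugate $a_i^g$ would have axis $\mathcal A$. Then, for one choice of sign, $a^{-|a_i|}(a_i^{g})^{\pm|a|}$ would fix $\mathcal A$ pointwise. If the image of $\langle a,k\rangle$ were virtually cyclic, then $k$ would preserve $\mathcal A$, and one of the elements $a^ka^{\pm1}$ would fix $\mathcal A$ pointwise. Both conclusions contradict the choice of $M_0$.
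\end{proof}

\end{document}
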